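\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Factorially Many Local Minima in Quantum Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantum neural networks (QNNs) are trained by local search on a non-convex loss, so it matters how many traps that loss can contain. You and Wu showed that a $p$-parameter QNN satisfying a linear independence condition admits a dataset with $2^p-1$ spurious local minima, and they proved an upper bound of $(4p)^p$. We show that the true order is factorial. Under the same condition, a realizable dataset of $3p$ samples induces at least $(1+\sqrt2-o(1))^p\,p!$ spurious local minima, all with nearly the largest possible loss. No dataset induces more than $4^p\,p!/2$ strict local minima.

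Linear independence restricts $p$ to $O(\log d)$ in dimension $d$, and we also remove this restriction. For a typical QNN with a Pauli observable and any $p<d^2/2$, a realizable dataset of $p+1$ samples induces $(\Omega(p))^{p/2}$ local minima with distinct loss values. For local minima at which the network has a full-rank Jacobian, the threshold $d^2/2$ is exact. When $p$ is below a fixed power of $d$, we obtain $p^{p/2}$ local minima with nearly maximal loss.
\end{abstract}

\section{Introduction}

\textbf{Motivations.}
A quantum neural network (QNN) applies a parameterized circuit to an input state and reports the expectation of an observable. Its parameters are usually fitted by gradient methods. These can fail because gradients vanish \citep{mcclean}, or because the search ends in a \emph{spurious} local minimum, one whose loss is above the optimum. Classically, the square loss of a single neuron can already have exponentially many local minima \citep{auer}.

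\citet{youwu} proved a quantum counterpart. For every $p$-parameter QNN \emph{with linear independence} (Definition~\ref{def:li}), they built a dataset with $2^p$ local minima per period, of which $2^p-1$ are spurious. They also bounded the number of local minima of a non-degenerate loss by $(4p)^p$.

Their work leaves three questions. First, the two bounds differ by a factor of $p^{\Theta(p)}$, so it is unclear whether the worst case is exponential or larger. Second, linear independence forces $3^p\le d^2$, which allows only $O(n)$ parameters on $n$ qubits, and they ask what happens as $p$ grows at fixed $d$. Third, their minima are made spurious by a small perturbation, so they may be almost as good as the optimum.

\textbf{Contributions.}
We show that the worst case is factorial. For every QNN with linear independence we construct a dataset of $3p$ samples with at least
\[
\frac{(1+\sqrt2)^p}{p+2}\,(p!-1)
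\]
spurious local minima. The network can fit this dataset exactly, yet each of these minima has loss arbitrarily close to the \emph{maximum} of the loss. (Section~\ref{sec:construction})

We then drop linear independence. For the random QNNs of \citet{youwu}, we obtain $(\Omega(p))^{p/2}$ spurious local minima for every $p$ below an effective dimension $R$ of the observable. Always $R\ge d$, and $R=d^2/2$ for Pauli observables. The admissible number of parameters thus grows from linear to exponential in the number of qubits. If $d$ exceeds a fixed power of $p$, as it does when $p$ is polynomial in a large number of qubits, the minima can again be given nearly maximal loss. (Section~\ref{sec:typical})

Finally, we give two upper bounds. No loss has more than $4^p\,p!/2$ strict local minima, so the worst-case count is $2^{\Theta(p)}\,p!$. For Pauli observables, the number of loss values at local minima with a full-rank Jacobian collapses exactly at $p=d^2/2$. (Section~\ref{sec:upper})

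All results are proved analytically, and we report no experiments. As in \citet{youwu}, the datasets consist of mixed states and are chosen for the given network.

\textbf{Related work.}
The closest work is \citet{youwu}. We use its model, its random ensemble, its encoding of linear functionals as mixed states, and its plan of first creating many minima and then breaking the tie. Its minima come from a translation symmetry with $2^p$ elements. Ours come from counting real solutions of equations. To our knowledge, its $2^p-1$ has remained the best lower bound for this problem.

\citet{ans22,ans25} and \citet{anskiani} approximate random variational losses by Wishart random fields and apply the Kac--Rice formula to those fields. A factor of order $p^{p/2}$ already appears in the expected count of \citet{ans22}. Those results concern expectations in a limiting field, for random rather than chosen problems. Ours hold for the square loss of the finite circuit itself, with high probability over the circuit. \citet{nemkov} exhibit exponentially many approximate local minima on barren plateaus, and \citet{ge} study traps of objectives with several terms. \citet{bittel} and \citet{koh} prove that global and local training, respectively, are NP-hard. Over-parameterized circuits are studied by \citet{larocca} and \citet{ycw}.

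Several of our tools are classical. Products of linear forms attain multihomogeneous root counts over the reals; see, for example, \citet{mckelvey}. Counting random zeros by volume goes back to Crofton, and we use it in the form of \citet{shubsmale} and \citet{edelman}. Lemma~\ref{lem:quartic} smooths a union of affine spaces, in the manner of Harnack. That a quartic can have more than $2^p$ local minima is known: a bivariate example with five has appeared on MathOverflow. The root counting in Theorem~\ref{thm:upper} is standard, and \citet[App.~A]{shaffer} also bound the number of critical points of variational costs.

\section{Preliminaries}
\label{sec:prelim}

\textbf{Quantum neural networks.}
Let $H_1,\dots,H_p$ be $d\times d$ Hermitian matrices with $H_l^2=I$, and let $M\ne0$ be a Hermitian observable. Put
\[
V_l(\theta_l)=e^{-i\theta_lH_l}=\cos\theta_l\,I-i\sin\theta_l\,H_l,\qquad
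U(\theta)=V_p(\theta_p)\cdots V_1(\theta_1),\qquad
M(\theta)=U(\theta)^\dagger MU(\theta).
\]
We write $\ip AB=\tr(AB)$, and $\|\cdot\|$ for the Frobenius or Euclidean norm. Shifting and scaling the labels, we assume $\tr M=0$ and $\|M\|=1$. A dataset $\mathcal S=\{(\rho_k,y_k)\}_{k=1}^m$ of density matrices and real labels induces the loss
\[
L(\theta;\mathcal S)=\frac1m\sum_{k=1}^m\bigl(\ip{\rho_k}{M(\theta)}-y_k\bigr)^2 .
\]
The dataset is \emph{realizable} if $\min L=0$.

\textbf{Characterization of the landscape.}
The loss has period $\pi$ in each coordinate, so we count local minima on the torus $\T=(\R/\pi\mathbb Z)^p$. A local minimum is \emph{nondegenerate} if its Hessian is positive definite. Such a minimum is strict and survives $C^2$-small perturbations. A zero of a map $\R^p\to\R^p$ is \emph{nondegenerate} if the Jacobian there is invertible.

\textbf{Linear independence.}
Let $\V$ be the $3^p$-dimensional space spanned by the products that take one factor from $\{1,\cos2\theta_l,\sin2\theta_l\}$ for each $l$. Another basis of $\V$ is
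\[
e_\alpha(\theta)=\prod_{l=1}^p\cos^{2-\alpha_l}\theta_l\,\sin^{\alpha_l}\theta_l,\qquad\alpha\in\{0,1,2\}^p .
\]
Expanding $M(\theta)$ in the first basis gives traceless Hermitian coefficients $\Phi_\xi(M)$, indexed by $\xi\in\{0,1,2\}^p$. The index $\xi=0$ belongs to the constant function.

\begin{definition}[\citealp{youwu}]\label{def:li}
A QNN is \emph{with linear independence} if the $3^p-1$ operators $\Phi_\xi(M)$, $\xi\ne0$, are linearly independent.
\end{definition}

\textbf{Residuals.}
A \emph{residual} is a function $r(\theta)=\ip A{M(\theta)}-b$, with $A$ traceless Hermitian and $b\in\R$. The next two lemmas are proved in Appendix~\ref{app:prelim}. The first is implicit in \citet{youwu}, and the second is standard.

\begin{lemma}[Datasets from residuals]\label{lem:data}
For residuals $r_1,\dots,r_m$, some dataset of $m$ samples has loss equal to a positive multiple of $\sum_kr_k^2$. For a QNN with linear independence, every function in $\V$ is a residual.
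\end{lemma}

\begin{lemma}[Penalties]\label{lem:penalty}
Let $C:\R^n\to\R^m$ and $\varphi:\R^n\to\R$ be smooth. Suppose that $C(x_0)=0$, that $C'(x_0)$ is onto, and that $x_0$ is a nondegenerate local minimum of $\varphi$ on $\{C=0\}$. The last condition is void if $m=n$. Then, for small $\tau>0$, the function $\|C\|^2+\tau\varphi$ has a nondegenerate local minimum at a point $x_0+O(\tau)$, with value $\tau\varphi(x_0)+O(\tau^2)$.
\end{lemma}

\section{Factorially Many Spurious Local Minima for Under-parameterized QNNs}
\label{sec:construction}

Define
\[
\nu_p=\max_{0\le k\le p/2}\binom{p-k}{k}2^{p-2k}.
\]
Then $\nu_p\ge2^p$, and $\nu_p\ge(1+\sqrt2)^p/(p+2)$ (Appendix~\ref{app:construction}). Our main result is the following.

\begin{theorem}[Construction: factorially many local minima]\label{thm:main}
Let $p\ge2$ and $0<\eta<1$. Every $p$-parameter QNN with linear independence admits a realizable dataset of $3p$ samples whose loss $L$ has a unique global minimum and at least $\nu_p\,(p!-1)$ nondegenerate spurious local minima with
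\[
L\ge(1-\eta)\max_\T L .
\]
\end{theorem}

\begin{proof}
We compose a quartic that has many minima with a map that has many preimages. We then place the resulting landscape near the top of a loss with a single well. The two ingredients are as follows.

\begin{lemma}[Many preimages]\label{lem:preimages}
There is a polynomial map $F:\R^p\to\R^p$ with at least $p!-1$ nondegenerate zeros whose components have degree at most $1$ in each variable and total degree at most $p-1$.
\end{lemma}

\begin{lemma}[Many minima]\label{lem:quartic}
There are polynomials $q_1,\dots,q_p$ on $\R^p$ of degree at most $2$ such that $h=\sum_jq_j^2$ has at least $\nu_p$ nondegenerate local minima.
\end{lemma}

Over a small ball around $0$, the map $F$ has $p!-1$ smooth inverse branches with disjoint images. Rescale the argument of $h$ so that its $\nu_p$ minima lie in this ball. Then $P=h\circ F$ has at least $\nu_p(p!-1)$ nondegenerate local minima. Moreover, $P=\sum_jP_j^2$, where
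\[
P_j=q_j\circ F=\sum_\alpha c_{j\alpha}x^\alpha
\]
involves only exponents $\alpha\in\{0,1,2\}^p$ with $|\alpha|=\sum_l\alpha_l\le2p-2$.

Fix $\beta>0$ with $\beta^2\sum_j(\sum_\alpha|c_{j\alpha}|)^2\le\eta$. For $0<\delta\le1$, define
\[
r_j=\beta\sum_\alpha c_{j\alpha}\,\delta^{2p-2-|\alpha|}\,e_\alpha\in\V .
\]
Then $\sum_jr_j^2\le\eta$ on $\T$. Each $e_\alpha$ that occurs contains a cosine, so every $r_j$ vanishes at $\theta^\star=(\frac\pi2,\dots,\frac\pi2)$.

For the well, let $s(\theta)=\prod_l\sin^2\theta_l$. Telescoping, and using $1-\sin^4t=\cos^4t+2\sin^2t\cos^2t$, we get
\[
1-s^2=\sum_{l=1}^p\Bigl[\Bigl(\cos^2\theta_l\prod_{j<l}\sin^2\theta_j\Bigr)^2+\Bigl(\sqrt2\,\sin\theta_l\cos\theta_l\prod_{j<l}\sin^2\theta_j\Bigr)^2\Bigr].
\]
This is a sum of $2p$ squares of functions in $\V$. By Lemma~\ref{lem:data}, a positive multiple of
\[
\Lambda=1-s^2+\sum_{j=1}^pr_j^2
\]
is the loss of a dataset of $3p$ samples. We have $0\le\Lambda\le1+\eta$, and $\Lambda$ vanishes exactly at $\theta^\star$.

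It remains to find the spurious minima. Use the coordinates $x$ given by $\tan\theta_l=\delta x_l$, and put $c=\prod_l\cos^2\theta_l=\prod_l(1+\delta^2x_l^2)^{-1}$. Then $e_\alpha=c\,\delta^{|\alpha|}x^\alpha$. Hence $r_j=\beta\delta^{2p-2}c\,P_j(x)$ and $s=\delta^{2p}c\prod_lx_l^2$, which gives
\[
\frac{\Lambda-1}{\beta^2\delta^{4p-4}}=c^2\Bigl(P(x)-\frac{\delta^4}{\beta^2}\prod_lx_l^4\Bigr).
\]
As $\delta\to0$, the right side converges to $P$ in $C^2$ on compact sets. So for small $\delta$, the function $\Lambda$ has a nondegenerate local minimum near each of the $\nu_p(p!-1)$ minima of $P$. The values at these minima are $1+O(\delta^{4p-4})$. For small $\delta$ they exceed $1-\eta^2\ge(1-\eta)\max\Lambda$.
\end{proof}

The two lemmas are proved in Appendix~\ref{app:construction}. For Lemma~\ref{lem:preimages}, we start from the equations $\prod_l(y_l-k)=0$, $k=1,\dots,p$, which are solved by all $p!$ permutations. Sending one solution to infinity lowers the total degree. For Lemma~\ref{lem:quartic}, we smooth a union of affine spaces cut out by quadrics, so that a linear function acquires a local minimum near each vertex.

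\textbf{Remarks.}
The factor $p!$ has a simple origin. Each output of the network couples all $p$ parameters, so each of $p$ constraints can be met by any one parameter, and every matching of constraints to parameters gives a solution. The suboptimality in Theorem~\ref{thm:main} is relative to the range of the loss. We do not claim that the basins of the minima are large.

\textbf{1-layer QNNs and random QNNs.}
\citet{youwu} verify linear independence for one-layer circuits with suitable product observables, and for typical circuits with $\log d=\Theta(p)$. Theorem~\ref{thm:main} applies to both families.

\section{Typical QNNs beyond Linear Independence}
\label{sec:typical}

We use the ensemble of \citet{youwu}. Let $d$ be even, and fix a Hermitian $H$ with $H^2=I$ and $\tr H=0$. A \emph{random QNN} has $H_l=W_lHW_l^\dagger$, where $W_1,\dots,W_p$ are independent Haar unitaries. The observable $M$ is arbitrary and fixed.

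Let $\mu_1\ge\dots\ge\mu_d$ be the eigenvalues of $M$, and set
\[
D=\#\{(a,b):\mu_a\ne\mu_b\},\qquad R=\frac{2d}{(\mu_1-\mu_d)^2}.
\]
The number $D$ is the dimension of the unitary orbit of $M$, in which $M(\theta)$ moves. Since $\sum_{a,b}(\mu_a-\mu_b)^2=2d$ and $(\mu_1-\mu_d)^2\le2$, we have $d\le R\le D$. If $M$ has two distinct eigenvalues, then $R=D$. For a Pauli observable, $R=D=d^2/2$.

\begin{theorem}[Typical QNNs below the threshold]\label{thm:typical}
Let $1\le p<R$ and $0<\delta<1$. With probability at least $1-\delta$, a random QNN admits a realizable dataset of $p+1$ samples whose loss has at least
\[
\delta^2\,(p/151)^{p/2}
\]
nondegenerate local minima with pairwise distinct loss values. In particular, all but at most one of them are spurious.
\end{theorem}

\begin{proof}
The count comes from the volume swept out by $M(\theta)$. Let $G(\theta)$ be the Gram matrix of $\partial_1M(\theta),\dots,\partial_pM(\theta)$. Let $J(\theta)=\sqrt{\det G(\theta)}$, and let $\bar J$ be the average of $J$ over $\T$. Call a QNN \emph{almost injective} if, for almost every $\theta\in\T$, no other $\theta'\in\T$ has $M(\theta')=M(\theta)$. The theorem follows by combining three lemmas, since $64e^2/\pi<151$.

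\begin{lemma}[Volume creates minima]\label{lem:volume}
Every almost injective QNN admits a realizable dataset of $p+1$ samples whose loss has at least $(\pi p/2e)^{p/2}\bar J$ nondegenerate local minima with pairwise distinct values.
\end{lemma}

\begin{lemma}[Typical volume]\label{lem:J}
If $p\le R$, a random QNN has $\bar J\ge\delta^2(32e)^{-p/2}$ with probability at least $1-\delta$.
\end{lemma}

\begin{lemma}[Typical injectivity]\label{lem:inj}
If $p<D$, a random QNN is almost injective with probability one.
\end{lemma}

The lemmas are proved in Appendix~\ref{app:typical}.
\end{proof}

Theorem~\ref{thm:typical} gives only a positive suboptimality gap. With somewhat fewer parameters, the gap can be nearly the whole range of the loss.

\begin{theorem}[Typical QNNs have many poor local minima]\label{thm:poor}
There is an absolute constant $p_0$ such that the following holds for $p\ge p_0$ and $d\ge p^{73}$. With probability at least $1-e^{-p}$, a random QNN admits a realizable dataset of $p+1$ samples whose loss $L$ has at least $p^{p/2}$ nondegenerate local minima with $L\ge(1-1/p)\max_\T L$.
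\end{theorem}

The proof is in Appendix~\ref{app:poor}. One heavily weighted sample digs a deep well at $\theta=0$. This sample is so flat on most of the torus that it does not disturb the minima created there by the other $p$ samples. We have not optimized the constants $151$ and $73$.

\section{Upper Bounds on the Number of Local Minima}
\label{sec:upper}

The first bound needs no non-degeneracy assumption. It is smaller than $(4p)^p$ by a factor $e^{p-o(p)}$.

\begin{theorem}[Upper bound: the number of local minima]\label{thm:upper}
For every $p$-parameter QNN as in Section~\ref{sec:prelim} and every dataset, the loss has at most $4^p\,p!/2$ strict local minima on $\T$.
\end{theorem}

Let $N$ be the largest number of strict spurious local minima that a dataset can induce on a given QNN with linear independence. Theorems~\ref{thm:main} and~\ref{thm:upper} give
\[
\frac{(1+\sqrt2)^p}{p+2}\,(p!-1)\;\le\;N\;\le\;\frac{4^p\,p!}{2},
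\qquad\text{so}\qquad \log N=p\log p+O(p).
\]

The second bound concerns the range of $p$ in Theorem~\ref{thm:typical}. Call $\theta$ \emph{regular} if the derivative of $\theta\mapsto M(\theta)$ there has the largest possible rank, $\min(p,D)$. The minima constructed for Theorem~\ref{thm:typical} are regular.

\begin{proposition}[Upper bound: above the threshold]\label{prop:threshold}
Suppose $M^2=I/d$, as for a normalized Pauli observable, so that $D=d^2/2$. If $p\ge D$, then for every QNN and every dataset, the loss takes at most $9^D$ distinct values on its regular local minima.
\end{proposition}

The worst-case number of such values for a typical QNN therefore drops from at least $D^{D/2}2^{-O(D)}$ at $p=D-1$ to $2^{O(D)}$ at $p=D$. Both bounds are proved in Appendix~\ref{app:upper}.

\section{Conclusion}

The worst-case number of local minima of a QNN is $p!$, up to a factor $2^{\Theta(p)}$. It is reached on realizable datasets of linear size, with minima of nearly maximal loss. For typical QNNs with Pauli observables, superexponentially many spurious minima persist until the number of parameters reaches the dimension of the orbit of the observable.

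Some questions remain open:
\begin{itemize}
\item What is the exponential factor in front of $p!$? Its base lies between $1+\sqrt2$ and $4$.
\item For typical QNNs with $p\gg\log d$, is the worst case closer to $p^{p/2}$ or to $p^p$?
\item Lemma~\ref{lem:volume} applies to any architecture. How large is $\bar J$ for geometrically local circuits, and can the inputs be taken pure?
\end{itemize}

\appendix

\section{Preliminaries}
\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:data}]
Let $r_k=\ip{A_k}{M(\theta)}-b_k$. For small $\kappa>0$, each $\rho_k=I/d+\kappa A_k$ is a density matrix. With $y_k=\kappa b_k$, the loss is $\frac{\kappa^2}m\sum_kr_k^2$, because $\tr M(\theta)=0$.

Under linear independence, a traceless $A$ can be chosen to give $\ip A{\Phi_\xi(M)}$ any prescribed values for $\xi\ne0$. The constant term is then adjusted through $b$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:penalty}]
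Choose local coordinates $(y,z)$ at $x_0$ with $y=C$. For $\tau>0$, the critical points are the solutions of
\[
2y+\tau\,\partial_y\varphi=0,\qquad\partial_z\varphi=0 .
\]
At $\tau=0$, the point $x_0$ solves this system. The Jacobian there is block triangular, with invertible diagonal blocks $2I$ and $\partial_z^2\varphi(x_0)$. The implicit function theorem gives a solution $x_0+O(\tau)$, and the formula for the value follows.

The Hessian at this solution has $yy$-block $2I+O(\tau)$, with Schur complement $\tau\,\partial_z^2\varphi(x_0)+O(\tau^2)$. Both are positive definite for small $\tau>0$.
\end{proof}

\section{Proofs for Constructions}
\label{app:construction}

\begin{proof}[Proof of Lemma~\ref{lem:preimages}]
Let $E_k(y)=\prod_{l=1}^p(y_l-k)$ for $k=1,\dots,p$. The zeros of $E=(E_1,\dots,E_p)$ are the $p!$ permutations of $y^\circ=(1,\dots,p)$. At such a zero, $\partial_lE_k\ne0$ exactly when $y_l=k$. So the Jacobian $E'$ has exactly one nonzero entry in each row and each column.

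Let $\ell(y)=y^\circ\cdot(y^\circ-y)$. At a permutation $y$, we have $\ell(y)=\frac12\|y-y^\circ\|^2$, which is positive unless $y=y^\circ$. Put $E^\epsilon=E+\epsilon\,\ell\,\mathbf 1$, where $\mathbf 1$ is the all-ones vector. Then $E^\epsilon(y^\circ)=0$.

By the implicit function theorem, every other zero $y$ moves with $\epsilon$, at initial velocity $-\ell(y)E'(y)^{-1}\mathbf 1$. No coordinate of this vector vanishes. So for small $\epsilon>0$, the map $E^\epsilon$ has $p!-1$ nondegenerate zeros with no integer coordinate.

The components of $E^\epsilon$ are affine in each variable and vanish at $y^\circ$. Hence
\[
E^\epsilon(y^\circ+z)=\sum_{\emptyset\ne S\subseteq[p]}a_S\prod_{l\in S}z_l,\qquad a_S\in\R^p .
\]
Define $F(x)=\sum_{S\ne\emptyset}a_S\prod_{l\notin S}x_l$, which has the required degrees. Where all $x_l\ne0$,
\[
F(x)=x_1\cdots x_p\;E^\epsilon\bigl(1+x_1^{-1},\,2+x_2^{-1},\dots,\,p+x_p^{-1}\bigr).
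\]
So each of the $p!-1$ zeros $y$ yields a nondegenerate zero of $F$, given by $x_l=1/(y_l-l)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:quartic}]
Let $k$ attain the maximum in the definition of $\nu_p$, and put $m=p-k\ge k$. If $k=0$, take $q_j=x_j^2-1$. Otherwise, use variables $u\in\R^k$ and $w\in\R^m$.

Choose affine functions $\ell_1,\dots,\ell_m,\psi$ of $u$ in general position, so that for each $k$-subset $S\subseteq[m]$:
\begin{itemize}
\item the functions $(\ell_i)_{i\in S}$ form a coordinate system on $\R^k$, with origin $u_S$;
\item $\ell_j(u_S)\ne0$ for every $j\notin S$;
\item $\psi=\psi(u_S)+\sum_{i\in S}c_{S,i}\,\ell_i$, with all $c_{S,i}\ne0$.
\end{itemize}
Add a constant to $\psi$ so that all $\psi(u_S)>0$. For small $\epsilon>0$, define
\[
C_i(u,w)=w_i^2-\ell_i(u)^2+\epsilon^2,\qquad i=1,\dots,m .
\]
For each $S$, consider the $2^{m-k}$ points of $\{C=0\}$ given by
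\[
\ell_i=\epsilon\operatorname{sgn}c_{S,i},\quad w_i=0\quad(i\in S),
\qquad
w_j=\pm\sqrt{\ell_j^2-\epsilon^2}\ne0\quad(j\notin S).
\]
The set $S$ can be read off from $w$. So there are $\binom mk2^{m-k}=\nu_p$ distinct such points.

At each of them, the Jacobian of $C$ with respect to $(\ell_i)_{i\in S}$ and $(w_j)_{j\notin S}$ is triangular with nonzero diagonal. Thus $C'$ is onto, and $(w_i)_{i\in S}$ are local coordinates on $\{C=0\}$. In these coordinates,
\[
\psi=\psi(u_S)+\sum_{i\in S}|c_{S,i}|\sqrt{\epsilon^2+w_i^2}.
\]
So $\psi$, and hence $\psi^2$, has a nondegenerate local minimum on $\{C=0\}$ at each of the points.

By Lemma~\ref{lem:penalty}, $h=\sum_iC_i^2+\tau\psi^2$ has at least $\nu_p$ nondegenerate local minima for small $\tau>0$. It is a sum of $m+1\le p$ squares of polynomials of degree at most $2$. Any remaining $q_j$ are set to zero.
\end{proof}

\textbf{The size of $\nu_p$.}
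The term $k=0$ gives $\nu_p\ge2^p$. The sums $a_p=\sum_k\binom{p-k}k2^{p-2k}$ satisfy $a_0=1$, $a_1=2$ and $a_p=2a_{p-1}+a_{p-2}$. By induction, $a_p\ge\frac12(1+\sqrt2)^p$. The sum has at most $(p+2)/2$ terms, so $\nu_p\ge(1+\sqrt2)^p/(p+2)$.

\section{Proofs for Typical QNNs}
\label{app:typical}

\subsection{Counting Zeros by Volume}

Fix a QNN. Let $A=(A_1,\dots,A_p)$ be independent standard Gaussian vectors in the space of traceless Hermitian matrices, and put
\[
g(\theta)=\bigl(\ip{A_k}{M(\theta)}\bigr)_{k=1}^p .
\]
Since $\|M(\theta)\|=1$, the vector $g(\theta)$ is standard Gaussian. By Sard's theorem, all zeros of $g$ are almost surely nondegenerate, and hence finite in number. The Kac--Rice formula \citep[Ch.~6]{azais} states that, for every Borel set $\mathcal B$ of pairs $(\theta,A)$,
\begin{equation}\label{eq:KR}
\E\,\#\{\theta:g(\theta)=0,\ (\theta,A)\in\mathcal B\}
=(2\pi)^{-p/2}\int_\T\E\bigl[\,|\det g'(\theta)|\,1_{\mathcal B}\bigm|g(\theta)=0\bigr]\,d\theta .
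\end{equation}
In this finite-dimensional setting, it is the coarea formula for the two projections of the manifold $\{(\theta,A):g(\theta)=0\}$.

Each $\partial_lM(\theta)$ is orthogonal to $M(\theta)$. So $g'(\theta)$ is independent of $g(\theta)$. It has the law of $ZG(\theta)^{1/2}$, where $Z$ is a $p\times p$ standard Gaussian matrix. Writing $|\det Z|$ as a product of independent $\chi$ variables gives
\[
\E|\det Z|=\frac{2^{p/2}\,\Gamma(\frac{p+1}2)}{\sqrt\pi},\qquad\E(\det Z)^2=p!\,.
\]
We use two consequences:
\begin{equation}\label{eq:det}
(2\pi)^{-p/2}\,\pi^p\,\E|\det Z|\ge\Bigl(\frac{\pi p}{2e}\Bigr)^{p/2},
\qquad
\frac{\E(\det Z)^2}{(\E|\det Z|)^2}=\frac{\sqrt\pi\,\Gamma(\frac p2+1)}{\Gamma(\frac{p+1}2)}\le2\sqrt p .
\end{equation}
The first follows from $\Gamma(x+\frac12)\ge\sqrt\pi\,(x/e)^x$. This is an equality at $x=0$, and it persists because $(\log\Gamma)'(x+\frac12)>\log x$. The second follows from the duplication formula and $\Gamma(x+\frac12)\le\sqrt x\,\Gamma(x)$.

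\begin{proof}[Proof of Lemma~\ref{lem:volume}]
We may assume $\bar J>0$. By \eqref{eq:KR} and \eqref{eq:det}, the expected number of zeros of $g$ is at least $(\pi p/2e)^{p/2}\bar J$. By \eqref{eq:KR} again, almost surely no zero lies in the null set where injectivity fails. So for some $A$, the map $g$ has $N\ge(\pi p/2e)^{p/2}\bar J$ nondegenerate zeros $\theta^1,\dots,\theta^N$ with distinct images $X_i=M(\theta^i)$.

The $X_i$ lie on a sphere, so $X_i-X_1\ne\pm(X_j-X_1)$ for $i\ne j$. For a generic traceless Hermitian $B$, the function
\[
\varphi(\theta)=\ip B{M(\theta)-X_1}^2
\]
therefore takes distinct values at the $\theta^i$.

Now $\|g\|^2+\tau\varphi$ is a sum of $p+1$ squared residuals, and it vanishes at $\theta^1$. By Lemma~\ref{lem:penalty}, for small $\tau$ it has $N$ nondegenerate local minima, with the distinct values $\tau\varphi(\theta^i)+O(\tau^2)$. Lemma~\ref{lem:data} supplies the dataset.
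\end{proof}

The minima just constructed lie near nondegenerate zeros of $g$. So $g'$ is invertible at them, and they are regular in the sense of Section~\ref{sec:upper}.

\subsection{Invariance and Moments}

Fix $\theta$. Let $Q_l=V_p(\theta_p)\cdots V_{l+1}(\theta_{l+1})$ and $\tilde H_l=Q_lH_lQ_l^\dagger$. Let $\tilde M(\cdot)$ denote the observable evolved by the QNN with generators $\tilde H_l$. Then
\begin{equation}\label{eq:shift}
M(\theta+\alpha)=U(\theta)^\dagger\tilde M(\alpha)\,U(\theta),\qquad
\partial_lM(\theta)=U(\theta)^\dagger\,i[\tilde H_l,M]\,U(\theta).
\end{equation}
The matrix $Q_l$ depends only on $H_{l+1},\dots,H_p$. So for a random QNN, $(\tilde H_l)_l$ has the same law as $(H_l)_l$.

By unitary invariance, $\E H_l=0$, and $\E[H_l\otimes H_l]$ is a combination of $I$ and the swap operator. Its coefficients are fixed by $\tr H_l=0$ and $\tr H_l^2=d$. For traceless Hermitian $Y$, this gives
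\begin{equation}\label{eq:moments}
\E[H_lYH_l]=-\frac{Y}{d^2-1},\qquad\E\ip Y{H_l}^2=\frac{d\,\|Y\|^2}{d^2-1}.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:J}}

\textbf{Linear functionals.}
We first show that $X=\ip B{H_l}$ has a log-concave law for every Hermitian $B$. By invariance, we may take $B$ diagonal.

Consider a Hermitian matrix that is uniformly distributed among those with a given simple spectrum. The eigenvalues of its leading principal submatrices are then uniformly distributed on a convex polytope, the Gelfand--Tsetlin polytope \citep{bary}. The diagonal entries of the matrix are linear functions of these eigenvalues. Linear images and weak limits of log-concave laws are log-concave. Letting the spectrum tend to that of $H$ proves the claim.

A log-concave real variable with standard deviation $\sigma>0$ has density at most $1/\sigma$ \citep[Lemma~5.5]{lv}. Therefore
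\begin{equation}\label{eq:neg}
\E|X|^{-1/2}\le\frac1\sigma\int_{-\sigma/2}^{\sigma/2}|x|^{-1/2}\,dx=\sqrt8\,\sigma^{-1/2}.
\end{equation}

\textbf{Vectors.}
Let $Y$ be a random vector that depends linearly on $H_l$. Let its covariance matrix have eigenvalues $\lambda_j$ and trace $t>0$. We claim that
\begin{equation}\label{eq:negvec}
\E\|Y\|^{-1/2}\le\sqrt8\,t^{-1/4}.
\end{equation}
Let $\gamma$ be an independent standard Gaussian vector, written in an eigenbasis of the covariance, and let $a=\E|\gamma_1|^{-1/2}<\infty$. By \eqref{eq:neg} and the convexity of $x^{-1/4}$,
\[
a\,\E\|Y\|^{-1/2}=\E|\ip\gamma Y|^{-1/2}
\le\sqrt8\,\E\Bigl(\sum_j\lambda_j\gamma_j^2\Bigr)^{-1/4}
\le\sqrt8\,t^{-1/4}\sum_j\frac{\lambda_j}t\,\E|\gamma_j|^{-1/2}.
\]
The last sum equals $a$, which proves \eqref{eq:negvec}.

\textbf{The determinant.}
Fix $\theta$. By \eqref{eq:shift}, $J(\theta)$ has the law of the volume spanned by the independent vectors $v_l=i[H_l,M]$. That volume is $\prod_l\|\Pi_lv_l\|$, where $\Pi_l$ projects onto the orthogonal complement of $v_1,\dots,v_{l-1}$.

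By \eqref{eq:moments}, the covariance of $v_l$ has eigenvalues $d(\mu_a-\mu_b)^2/(d^2-1)$. Its trace is $t_0=2d^2/(d^2-1)\ge2$, and its largest eigenvalue is $t_0/R$. Given $v_1,\dots,v_{l-1}$, the covariance of $\Pi_lv_l$ thus has trace at least
\[
t_0\Bigl(1-\frac{l-1}R\Bigr)\ge2\Bigl(1-\frac{l-1}p\Bigr).
\]
Applying \eqref{eq:negvec} for $l=p,\dots,1$ in turn, and using $p!\ge(p/e)^p$, we get
\[
\E\,J(\theta)^{-1/2}\le8^{p/2}\Bigl(\frac{2^p\,p!}{p^p}\Bigr)^{-1/4}\le(32e)^{p/4}.
\]
By Jensen's inequality, $\bar J^{-1/2}$ is at most the average of $J^{-1/2}$ over $\T$. Hence $\E\bar J^{-1/2}\le(32e)^{p/4}$, and Markov's inequality finishes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:inj}}

By \eqref{eq:shift} and Fubini's theorem, it suffices to show that almost surely $M(\alpha)\ne M$ for all $\alpha\ne0$ in $\T$. Fix the support of $\alpha$ and discard the other gates. We are left with $s\le p$ gates, which we relabel $1,\dots,s$, and with $\alpha\in(0,\pi)^s$.

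If $s=1$, then $M(\alpha)=M$ forces $[H_1,M]=0$, which has probability zero. Now let $s\ge2$. Then $D>2$, so $d\ge4$.

\textbf{Generic commutants.}
Put $c=d/2$ if $s=2$, and $c=1$ if $s\ge3$. Let $\Omega$ be the set of tuples $(H_1,\dots,H_s)$ whose common commutant has dimension at most $c$. Membership in $\Omega$ means that some minor of a linear system is nonzero. These minors are analytic on the connected group $U(d)^s$. So $\Omega$ is open, and it has full measure once it is nonempty.

For an example, let $\Theta$ be a diagonal matrix of size $d/2$ with distinct entries in $(0,\pi/2)$. With the Pauli matrices $\sigma_x$ and $\sigma_z$, take
\[
H_1=\sigma_z\otimes I,\qquad H_2=\sigma_z\otimes\cos\Theta+\sigma_x\otimes\sin\Theta .
\]
A matrix that commutes with both also commutes with $H_1H_2+H_2H_1=2I\otimes\cos\Theta$. So it preserves the $d/2$ two-dimensional blocks, and on each block it must be scalar. The commutant therefore consists of the matrices $I\otimes\Delta$ with $\Delta$ diagonal.

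Let $H_3$ be the conjugate of $H_2$ by $I\otimes\mathcal F$, where $\mathcal F$ is the Fourier matrix. Commuting with $H_1$ and $H_3$ makes $\Delta$ circulant as well, and hence scalar.

\textbf{Rank.}
Fix $\alpha$ and a tuple in $\Omega$. The admissible variations $\dot H_l$ form the space $\mathcal A(H_l)$ of Hermitian matrices that anticommute with $H_l$. We have
\[
i\dot V_lV_l^\dagger=\sin\alpha_l\,\dot H_l\,e^{i\alpha_lH_l},
\]
and this again ranges over all of $\mathcal A(H_l)$. So $X=i\dot UU^\dagger$ ranges over $\sum_l\mathcal A(\tilde H_l)$, where the $\tilde H_l$ are formed at $\alpha$.

The orthogonal complement of this sum consists of the Hermitian matrices that commute with all $\tilde H_l$. By downward induction on $l$, these are exactly the Hermitian matrices that commute with all $H_l$. So the complement contains $I$ and has dimension at most $c$.

The variation of $M(\alpha)$ is $U^\dagger\,i[X,M]\,U$. The map $X\mapsto[X,M]$ has rank $D$ and annihilates $I$. Hence the derivative of $M(\alpha)$ with respect to the tuple has rank at least $D-c+1$. For $s\ge3$, this equals $D>s$. For $s=2$, it is at least $d/2+1>2$.

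It follows that the solution set of $M(\alpha)=M$ in $\Omega\times(0,\pi)^s$ lies locally in a submanifold of codimension greater than $s$. Such a submanifold has dimension less than $\dim\Omega$, so its projection to $\Omega$ is a null set. \qed

\subsection{Proof of Theorem~\ref{thm:poor}}
\label{app:poor}

Throughout, $p$ is large, $\zeta=p^{-35}$, and implied constants are absolute. We use Bernstein's inequality: if a trigonometric polynomial $f$ has frequencies at most $\omega$ in a variable, then its derivative in that variable is bounded by $\omega\sup|f|$. Functions in $\V$ have $\omega=2$, and products of two of them have $\omega=4$.

\textbf{Step 1: the kernel.}
Let
\[
k(\theta,\theta')=\ip{M(\theta)}{M(\theta')},\qquad k_0(\theta,\theta')=\prod_l\cos^2(\theta_l-\theta_l').
\]
We show that, with probability at least $1-e^{-p}$,
\begin{equation}\label{eq:kernel}
\sup_{\T\times\T}|k-k_0|\le\zeta .
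\end{equation}
Integrating over $H_1,\dots,H_p$ in turn, \eqref{eq:moments} gives
\[
\E k=\prod_l\Bigl(\cos^2(\theta_l-\theta_l')-\frac{\sin^2(\theta_l-\theta_l')}{d^2-1}\Bigr).
\]
Hence $|\E k-k_0|\le p/(d^2-1)\le\zeta/3$.

Replacing each $W_l$ by $W_l'$ changes $U(\theta)$ by at most $2\sum_l\|W_l-W_l'\|$ in operator norm. It therefore changes $k$ by at most $8\sum_l\|W_l-W_l'\|$. So $k$ is $8\sqrt p$-Lipschitz on $U(d)^p$, for the $\ell_2$-sum of the Frobenius metrics. An $\ell$-Lipschitz function on this space exceeds its mean by $t$ with probability at most $e^{-dt^2/(12\ell^2)}$ \citep[Corollary~17]{meckes}.

Since $|k-k_0|\le2$, the first partial derivatives of $k-k_0$ are at most $4$. Take a grid with $\lceil12\pi p/\zeta\rceil\le40p/\zeta$ points in each of the $2p$ coordinates. Moving to the nearest grid point changes $k-k_0$ by at most $\zeta/3$. A union bound with $t=\zeta/3$ shows that \eqref{eq:kernel} fails with probability at most
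\[
2\,(40p/\zeta)^{2p}\exp\Bigl(-\frac{d\zeta^2}{6912\,p}\Bigr)\le\exp\Bigl(O(p\log p)-\frac{p^2}{6912}\Bigr)\le e^{-p}.
\]

From now on, fix a QNN that satisfies \eqref{eq:kernel}. The partial derivatives of $k-k_0$ of order at most two are then bounded by $4\zeta$. This has two consequences.

First, the entries of $G(\theta)$ are the mixed derivatives $\partial_{\theta_j}\partial_{\theta_l'}k$ at $\theta'=\theta$. So $\|G-2I\|_{\rm op}\le4p\zeta$, which gives $G\succeq I$ and $J\ge(1-o(1))\,2^{p/2}$ on $\T$.

Second, put $K(\theta)=k(\theta,0)$, so that $K(0)=1$ and $-\zeta\le K\le1$. Let $\T_0$ be the set of $\theta$ with $\prod_{l\notin S}\cos^2\theta_l\le\zeta$ for every two-element set $S$. By Markov's inequality, $\T_0$ misses at most a fraction $p^22^{2-p}/\zeta=o(1)$ of $\T$. On $\T_0$, the function $K$ and its partial derivatives of order at most two are bounded by $6\zeta$.

\textbf{Step 2: well-conditioned zeros.}
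Call a zero $\theta$ of the Gaussian map $g$ \emph{good} if
\[
\theta\in\T_0,\qquad\sigma_{\min}(g'(\theta))\ge p^{-3},\qquad\sup_\T\|g\|\le p^4 .
\]
Fix $\theta\in\T_0$ and condition on $g(\theta)=0$. Write $g'(\theta)=ZG^{1/2}$, so that $\sigma_{\min}(g'(\theta))\ge\sigma_{\min}(Z)$. If $\sigma_{\min}(Z)<p^{-3}$, then some row of $Z$ is within distance $p^{-5/2}$ of the span of the others. This has probability at most $p^{-3/2}$.

For the last condition, $\|\partial_lM(\cdot)\|\le2$ gives $\|M(x)-M(x')\|\le2\sqrt p\,\|x-x'\|$. Conditioning projects each $A_k$ orthogonally, which only decreases the variances of the increments of $g_k$. We compare $g_k$ with the process $2\sqrt p\,\gamma\cdot x$ on $[0,\pi]^p$, where $\gamma$ is standard Gaussian. The Sudakov--Fernique inequality gives $\E\sup g_k\le3p^{3/2}$.

The process $g_k$ is symmetric and vanishes at $\theta$, so $\E\sup|g_k|\le6p^{3/2}$. By Markov's inequality, $\sup\|g\|>p^4$ has conditional probability at most $6p^{-3/2}$.

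Thus $\theta$ fails to be good with conditional probability at most $7p^{-3/2}$. By Cauchy--Schwarz and \eqref{eq:det}, this event contributes at most a fraction $\sqrt{14/p}$ of $\E|\det Z|$. So by \eqref{eq:KR}, the expected number of good zeros is at least
\[
(1-o(1))\,(\pi p/e)^{p/2}\ge p^{p/2}.
\]
Fix a choice of $A$ with at least $p^{p/2}$ good zeros.

\textbf{Step 3: the dataset.}
Let $\lambda=p^{10}$ and
\[
\Lambda(\theta)=\|g(\theta)-K(\theta)\,g(0)\|^2+\lambda\,(1-K(\theta))^2 .
\]
This is a sum of $p+1$ squared residuals, and $\Lambda(0)=0$. By Lemma~\ref{lem:data}, a positive multiple of $\Lambda$ is the loss of a realizable dataset of $p+1$ samples. Also,
\[
\max\Lambda\le4p^8+\lambda(1+\zeta)^2=\lambda\,(1+O(p^{-2})).
\]
By Bernstein's inequality, the third partial derivatives of $\Lambda$ and of $\|g\|^2$ are at most $128\lambda$. So both Hessians are Lipschitz in operator norm, with constant $128\lambda p^{3/2}\le b$, where $b=p^{12}$.

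Write
\[
\Lambda=\lambda+\|g\|^2+K\Psi,\qquad\Psi=-2\,g\cdot g(0)+K\|g(0)\|^2+\lambda(K-2)\in\V .
\]
We have $|\Psi|\le4\lambda$, so the partial derivatives of $\Psi$ of order at most two are $O(\lambda)$. On $\T_0$, those of $K\Psi$ are therefore $O(\lambda\zeta)=O(p^{-25})$.

Let $\theta_0$ be a good zero, and put $\mu=p^{-6}$. At $\theta_0$, the function $\|g\|^2$ has gradient zero and Hessian $2\,g'^{\top}g'\succeq2\mu I$. Hence
\[
\|\nabla\Lambda(\theta_0)\|=O(p^{-24.5}),\qquad\nabla^2\Lambda(\theta_0)\succeq\mu I .
\]
On the ball of radius $r=\mu/(2b)$ around $\theta_0$, we have $\nabla^2\Lambda\succeq\frac\mu2I$. On the boundary of this ball,
\[
\Lambda-\Lambda(\theta_0)\ge r\Bigl(\frac{\mu r}4-\|\nabla\Lambda(\theta_0)\|\Bigr)>0,
\]
because $\mu r/4=p^{-24}/8$. So the ball contains a nondegenerate local minimum of $\Lambda$. By convexity, its value is at least
\[
\Lambda(\theta_0)-r\|\nabla\Lambda(\theta_0)\|\ge\lambda(1-6\zeta)^2-1\ge(1-1/p)\max\Lambda .
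\]

Finally, $\|g\|^2$ has Hessian at least $(2\mu-2rb)I=\mu I$ on the ball of radius $2r$ around $\theta_0$. So $\theta_0$ is the only zero of $g$ in that ball. The balls of radius $r$ around distinct good zeros are therefore disjoint, and the minima are distinct. \qed

\section{Proofs for Upper Bounds}
\label{app:upper}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take any $N$ strict local minima of $L$. Surround them by disjoint closed balls such that, on the boundary of each ball, $L$ exceeds its value at the center. By Sard's theorem,
\[
\tilde L=L+\sum_l(a_l\cos2\theta_l+b_l\sin2\theta_l)
\]
is a Morse function for almost all $(a,b)$. If $(a,b)$ is small, $\tilde L$ has a local minimum inside each ball.

In the variables $z_l=e^{2i\theta_l}$, each $\partial\tilde L/\partial\theta_l$ is a Laurent polynomial with exponents in $[-2,2]^p$. The Bernstein--Kushnirenko theorem \citep{bernstein} states that $p$ Laurent polynomials with exponents in a lattice polytope $\Delta$ have at most $p!\operatorname{vol}\Delta$ isolated common zeros in $(\mathbb C\setminus\{0\})^p$. A nondegenerate real critical point is such an isolated zero. So $\tilde L$ has at most $4^p\,p!$ critical points.

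The torus has Euler characteristic zero, so exactly half of these points have even index. Local minima have index zero, and hence $N\le4^p\,p!/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:threshold}]
Write $L(\theta)=Q(M(\theta))$, where $Q$ is a polynomial of degree at most two on Hermitian matrices. The orbit of $M$ is
\[
\mathcal O=\{X:X^2=I/d,\ \tr X=0\}.
\]
Since $p\ge D$, the map $\theta\mapsto M(\theta)$ is a submersion into $\mathcal O$ at every regular point. It therefore sends regular local minima of $L$ to critical points of $Q|_{\mathcal O}$.

These critical points are the $X\in\mathcal O$ with $[X,\nabla Q(X)]=0$. They form a subset of $\R^{d^2}$ defined by equations of degree at most two. By \citet{milnor}, such a set has at most $2\cdot3^{d^2-1}\le9^D$ connected components.

By the semialgebraic Sard theorem, $Q|_{\mathcal O}$ has finitely many critical values. So $Q$ is constant on each component, and the bound follows.
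\end{proof}

\end{document}
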